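\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{alem}[athm]{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dbar}{\bar\partial}
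\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PV}{PV}

\begin{document}

\title[Twisting by restriction to a slice]{Twisting pure spinor superfields\\ by restriction to a slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saberi and Williams that describes the holomorphic twist of a tautological pure spinor multiplet in terms of the twisted supersymmetry algebra. The comparison map sets to zero the coordinates tangent to the orbit of the supercharge. It is a quasi-isomorphism because these coordinates form a regular sequence, by an elementary lemma on derivations. One argument treats all the multiplets in question, and gives maps of differential algebras in the supergravity cases as well. The differentials on component fields are then forced by a dimension count for Clifford modules. In particular, we recover the minimal twists of free eleven-dimensional and type IIB supergravity, and with them the free limit of the conjecture of Costello and Li.
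\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A square-zero supercharge deforms the differential of a supersymmetric multiplet. The resulting twist is usually much smaller than the multiplet itself, and can often be described by complex geometry. For type IIB supergravity, Costello and Li~\cite{CL} conjectured that the minimal twist is a form of BCOV theory on~$\CC^5$. Such a statement is hard to check on component fields, where supersymmetry acts only up to homotopy.

The pure spinor formalism replaces the component fields by a differential algebra~$A$, built from the variety $Y$ of square-zero supercharges, on which supersymmetry acts strictly; see~\cite{Ced,NV,EHSW}. Saberi and Williams~\cite{SW} showed that the holomorphic twist of $A$ is governed by the nilpotence variety $Y_Q$ of the twisted supersymmetry algebra. Its fields are Dolbeault forms with values in the Koszul homology of~$Y_Q$, and its differential comes from the surviving brackets. They proved this for minimal supersymmetry in dimensions four, six and ten, for $\cN=(2,0)$ supersymmetry in dimensions six and ten, and in dimension eleven, and deduced the free limit of the conjecture of Costello and Li.

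Their proof proceeds case by case. In each case the equations of $Y$ are solved on an affine chart, using identities particular to that dimension, and the result is fed into an auxiliary spectral sequence. In four cases a comparison map into the twist is also written out and checked by hand. In the two supergravity cases the comparison is made on a page of a spectral sequence.

These computations become unnecessary if the comparison map is taken in the opposite direction. We restrict superfields to a linear slice transverse to the orbit of~$Q$. Restriction is visibly a map of differential algebras. It is a quasi-isomorphism because the symmetries of $Y$ supply vector fields dual to the coordinates we have set to zero, which makes those coordinates a regular sequence. This holds for every supertranslation algebra and every~$Q$. If one bracket vanishes, as it does for degree reasons in all six cases, the slice is~$Y_Q$. The whole argument is in~\S\ref{ssec:slice}.

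The later sections read off the component fields. Here too no cocycles need to be lifted or multiplied. Equivariance leaves a few possible arrows, and none of them can vanish, since the cohomology at nonzero momentum must be a Clifford module. One statement of~\cite{SW} needs a correction: for the six-dimensional tensor multiplet, the multiplicative equivalence with the component fields is a zigzag. Remark~\ref{rmk:strict} shows that a single strictly multiplicative map of the form proposed there cannot exist.

The idea that a twist sees only a neighborhood of $Q$ in $Y$ is from~\cite{SW}; see also the introduction of~\cite{EHS}. Later work cites~\cite{SW} for the general principle that twisting commutes with the construction of~$A$ (see~\cite{HS}), and we claim no credit for that principle. Our comparisons are with the preprint of June 2021, and we have not checked them against the journal text. The tools we use are classical. Lemma~\ref{lem:zariski} is a weak form of a lemma of Zariski~\cite[Lemma~4]{Zariski}. Slicing a Maurer--Cartan space transversally to the gauge orbit is Kuranishi's method~\cite{GM}. The dimension count is the one used to classify massless multiplets~\cite{Nahm}, and the passage to component fields by homological perturbation follows~\cite{EHSW}.

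\subsection*{Notation}
A cdgsa is a commutative differential algebra graded by $\ZZ\times\ZZ/2$, with signs determined by total parity. An operator is \emph{local} if it is a differential operator on spacetime. A \emph{filtered quasi-isomorphism} is a filtered map that is a quasi-isomorphism on associated graded complexes. The component of a vector $v$ in a direct summand $X$ is written~$v_X$.

\section{Background}

\subsection{Pure spinor superfields and their twists}
Let $\ft=S\oplus V$ be a supertranslation algebra. This means that $S$ and $V=V_\RR\otimes\CC$ are finite-dimensional complex vector spaces with a symmetric bracket $S\times S\to V$. Let $\fp_0$ be a Lie algebra of degree-preserving derivations of~$\ft$, and put $\fp=\fp_0\ltimes\ft$. We use a $V$-valued coordinate~$x$, and $S$-valued coordinates $\theta$ (anticommuting) and $\lambda$ (commuting). The nilpotence variety is the scheme with ring of functions $\cO_Y=\CC[\lambda]/([\lambda,\lambda])$, and the tautological cdgsa is
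\[
A=C^\infty(V_\RR)\otimes\cO_Y[\theta],\qquad \cD\theta=\lambda,\quad \cD x=-[\lambda,\theta].
\]
A supercharge $Q\in S$ with $[Q,Q]=0$ acts by the odd derivation $\cQ\theta=Q$, $\cQ x=[Q,\theta]$. Both derivations annihilate~$\lambda$. The twist is
\[
A_Q=\big(A[u,u^{-1}],\ \dd_Q=\cD+u\cQ\big);
\]
this is the algebra called $(u)^{-1}A_Q$ in~\cite{SW}. In the variable $\mu=\lambda+uQ$, the differential and the relations are
\begin{equation}\label{eq:shift}
\dd_Q\theta=\mu,\qquad \dd_Qx=2u[Q,\theta]-[\mu,\theta],\qquad [\mu,\mu]=2u[Q,\mu].
\end{equation}

The generators $\lambda$ and $u$ have bidegree $(1,-)$, and $\theta$ has bidegree $(0,-)$. We give all three weight one, and take the decreasing filtration by weight. In cohomological degree $k$ the weight lies between $k$ and $k+\dim S$. The filtration is thus finite in each degree, so that filtered quasi-isomorphisms are quasi-isomorphisms. The associated graded is
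\[
\Gr A_Q=C^\infty(V_\RR)\otimes K_Q,\qquad K_Q=\big(\cO_Y[\theta][u,u^{-1}],\ \dd_K\theta=\mu\big).
\]
We also regard $K_Q$ as the subalgebra of $A_Q$ with constant coefficients.

\subsection{The twisted supersymmetry algebra}
Put $W=\fp_0\cdot Q\subset S$ and $D=[Q,S]\subset V$. Applying $\fp_0$ to $[Q,Q]=0$ shows that $[Q,W]=0$. Choose decompositions
\[
S=W\oplus U\oplus C,\qquad W\oplus U=\ker(\ad_Q|_S),\qquad V=D\oplus P,
\]
and set $N=U\oplus C$. Then $\ad_Q\colon C\to D$ is an isomorphism. The positively graded part of $H^\bu(\fp,\ad_Q)$ is the supertranslation algebra $\ft_Q=U\oplus P$, with bracket $[-,-]_P$. Its nilpotence variety $Y_Q$ and the associated Koszul complex are given by
\[
\cO_{Y_Q}=\CC[\mu_U]/([\mu_U,\mu_U]_P),\qquad K(Y_Q)=\big(\cO_{Y_Q}[\theta_U],\ \dd_K\theta_U=\mu_U\big).
\]
Write $\HH=\bigoplus\HH^{j,i}$ for the cohomology of $K(Y_Q)$, where $j$ is the degree in $\mu_U$ and $i$ the degree in~$\theta_U$. Thus $\HH^{j,i}=\Tor_i^{\cR}(\cO_{Y_Q},\CC)_{i+j}$ for $\cR=\CC[\mu_U]$. Its cdgsa bidegree is $(j,(-)^{i+j})$.

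Let $\eta$ be a $D$-valued anticommuting coordinate of bidegree $(0,-)$ and weight one. Let $\Dol=C^\infty(V_\RR)[\eta][u,u^{-1}]$, with the differential $u\dbar$ defined by $x\mapsto u\eta$. This is the complex of forms along~$D$. The Dolbeault-resolved tautological algebra of $\ft_Q$ is
\begin{equation}\label{eq:model}
A(\ft_Q)=\big(\Dol\otimes K(Y_Q),\ u\dbar+\dd_K+\alpha\cdot\partial\big),\qquad \alpha=-[\mu_U,\theta_U]_P,
\end{equation}
where $\alpha\cdot\partial$ is the derivation $x\mapsto\alpha$.

\subsection{Holomorphic decomposition}\label{ssec:hol}
Let $V_\RR$ be Euclidean of dimension $d=2n$ or $2n+1$, and let $\fp_0$ consist of rotations and $R$-symmetries. Write $V=L\oplus V_0\oplus L^\vee$, where $L$ is maximal isotropic, $L^\vee=\bar L$, and $V_0$ has dimension $d-2n$. Spinors are elements of $\bigoplus_i\Lambda^i$, where $\Lambda^i=\wedge^iL^\vee$; as in~\cite{SW}, we suppress powers of $\det L$. The space $S$ consists of all forms if $d=4$ or $11$, and of even forms if $d=6$ or~$10$.

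In six dimensions the forms are tensored with a symplectic space $R=\rho\oplus R^\circ\oplus\rho^\vee$. Here $\rho$ and $\rho^\vee$ are dual lines, and their orthogonal complement $R^\circ$ has dimension $0$ for $\cN=(1,0)$ and $2$ for $\cN=(2,0)$. In type IIB they are tensored with an orthogonal plane $R=\rho\oplus\rho^\vee$, the sum of two null lines. The holomorphic supercharge $Q$ spans $\Lambda^0$, or $\Lambda^0\otimes\rho$ when $R$ is present.

The bracket is $\langle v,[s,s']\rangle=\beta(s,v\cdot s')$. The form $\beta$ pairs $\Lambda^i$ perfectly with $\Lambda^{n-i}$ and includes the pairing on~$R$, while $L$ acts by contraction and $L^\vee$ by wedging. Consequently
\begin{equation}\label{eq:rule}
[\Lambda^i,\Lambda^j]\subset L,\ V_0,\ L^\vee\quad\text{for}\quad i+j=n-1,\ n,\ n+1\quad\text{respectively},
\end{equation}
and all other brackets vanish.

\begin{prop}\label{prop:table}
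In each case $D=L\oplus V_0$, and one may take $P=L^\vee$ and
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
 & W & U & C\\ \hline
d=4,\ \cN=1 & \Lambda^0\oplus\Lambda^2 & 0 & \Lambda^1\\
d=6,\ \cN=(1,0),(2,0) & \Lambda^0R\oplus\Lambda^2\rho & \Lambda^2R^\circ & \Lambda^2\rho^\vee\\
d=10,\ \cN=(1,0) & \Lambda^0\oplus\Lambda^2 & 0 & \Lambda^4\\
d=11 & \Lambda^0\oplus\Lambda^1\oplus\Lambda^2 & \Lambda^3 & \Lambda^4\oplus\Lambda^5\\
d=10,\ \cN=(2,0) & (\Lambda^0\oplus\Lambda^2)\rho & (\Lambda^0\oplus\Lambda^2)\rho^\vee\oplus\Lambda^4\rho & \Lambda^4\rho^\vee
\end{array}
\]
where juxtaposition denotes the tensor product. With these choices, $[C,N]=0$.
\end{prop}

\begin{proof}
Rotations applied to $\Lambda^0$ span $\Lambda^0\oplus\Lambda^2$, together with $\Lambda^1$ if $d$ is odd. Moreover $\mathfrak{sp}(R)\rho=R$ and $\mathfrak{so}(2)\rho=\rho$. This gives~$W$. The map $\ad_Q$ sends $\Lambda^{n-1}$ (or $\Lambda^{n-1}\rho^\vee$) isomorphically to~$L$, sends $\Lambda^n$ onto~$V_0$, and kills the other summands. This gives $D$, $C$ and~$U$. Finally, every bracket of a summand of $C$ with a summand of $N$ vanishes either by~\eqref{eq:rule} or because $\rho^\vee$ is orthogonal to $\rho^\vee\oplus R^\circ$.
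\end{proof}

In these cases $\Dol$ is the Dolbeault complex of $\CC^n$, or the Dolbeault--de Rham complex of $\CC^n\times\RR$. We write $E=P^\vee$ for the span of the forms $\dd z^a$; as representations of $\mathfrak{sl}(n)$, $\Lambda^i\cong\wedge^{n-i}E$. The decompositions above are preserved by $\fgl(L)$, which acts on spacetime by complex linear vector fields. We let it act on $u$ so that $uQ$ is invariant.

\section{The general structure of the twist}

\subsection{Restriction to a slice}\label{ssec:slice}
By~\eqref{eq:shift}, the components of $\mu_W$ and $\theta_W$ generate a differential ideal of~$A_Q$. Let
\[
\pi\colon A_Q\longrightarrow A_Q/(\mu_W,\theta_W)
\]
be the quotient map. It is a map of filtered cdgsa's, linear over $C^\infty(V_\RR)[u,u^{-1}]$.

\begin{athm}\label{thm:main}
For every supertranslation algebra and every square-zero~$Q$, the map $\pi$ is a filtered quasi-isomorphism. If $[C,N]=0$, and in particular in all six cases of Proposition~\ref{prop:table}, it is a filtered quasi-isomorphism of local cdgsa's
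\[
\pi\colon A_Q\xrightarrow{\ \simeq\ }A(\ft_Q),
\]
and hence induces an isomorphism of algebras $H^\bu(\Gr A_Q)\cong\Dol\otimes\HH$. It is equivariant for every subalgebra of $\fp_0$ preserving $\CC Q$, $U$, $C$ and~$P$.
\end{athm}

Equivariance will be evident from the formulas. The other assertions are the content of Lemmas~\ref{lem:B} and~\ref{lem:C}.

\begin{alem}\label{lem:B}
If $[C,N]=0$, then $A_Q/(\mu_W,\theta_W)\cong A(\ft_Q)$ as filtered cdgsa's.
\end{alem}

\begin{proof}
In the quotient, $\mu$ and $\theta$ take values in~$N$, so that $[\mu,\mu]=[\mu_U,\mu_U]$ and $[\mu,\theta]=[\mu_U,\theta_U]$. The $D$- and $P$-components of the relation in~\eqref{eq:shift} are
\[
2u[Q,\mu_C]=[\mu_U,\mu_U]_D,\qquad [\mu_U,\mu_U]_P=0.
\]
The first eliminates $\mu_C$, and the second defines~$Y_Q$. In place of $\theta_C$, use the generators
\[
\eta=2[Q,\theta_C]-u^{-1}[\mu_U,\theta_U]_D,
\]
which have the same bidegree and weight. Then \eqref{eq:shift} reads $\dd_Q\theta_U=\mu_U$, $\dd_Q\eta=0$, and $\dd_Qx=u\eta+\alpha$. This is~\eqref{eq:model}.
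\end{proof}

\begin{alem}\label{lem:C}
The map $K_Q\to K_Q/(\mu_W,\theta_W)$ is a quasi-isomorphism.
\end{alem}

The proof uses one fact from commutative algebra.

\begin{lem}[Zariski]\label{lem:zariski}
Let $(\cO,\fm)$ be a Noetherian local $\CC$-algebra, and let $y_1,\dots,y_r\in\fm$. If there are derivations $\xi_1,\dots,\xi_r$ of $\cO$ with $\det(\xi_iy_j)\notin\fm$, then $y_1,\dots,y_r$ is a regular sequence.
\end{lem}

\begin{proof}
After taking $\cO$-linear combinations, we may assume $\xi_iy_j=\delta_{ij}$. Then $\xi_k$ descends to $\cO/(y_1,\dots,y_{k-1})$, so it suffices to treat $r=1$. Suppose that $\xi y=1$ and $yf=0$. Applying $\xi^m$ gives $m\,\xi^{m-1}f=-y\,\xi^mf$. Hence $f=(-y)^m\xi^mf/m!\in\fm^m$ for every~$m$, and $f=0$ by Krull's intersection theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Since $u$ is invertible of degree one, we may set $u=1$. Then $K_Q$ is the Koszul complex over $\cO_Y$ of the components of $\mu=\lambda+Q$. These generate the maximal ideal $\fm$ of the point $-Q\in Y$. The quotient is the Koszul complex of $\mu_N$ over $\cO_Y/(\mu_W)$. The homology of both complexes is annihilated by~$\fm$, so we may localize at~$\fm$.

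Each $\xi\in\fp_0$ defines a derivation $\lambda\mapsto\xi\lambda$ of $\cO_Y$, since $2[\xi\lambda,\lambda]=\xi[\lambda,\lambda]$. It sends $\mu_W$ to $(\xi\lambda)_W$, whose value at $-Q$ is $-\xi Q$. These values fill out~$W$, by the definition of~$W$. By Lemma~\ref{lem:zariski}, the components of $\mu_W$ form a regular sequence in $\cO_{Y,\fm}$. Their Koszul complex therefore resolves $\cO_{Y,\fm}/(\mu_W)$. Tensoring with the Koszul complex of $\mu_N$, a bounded complex of free modules, gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
For an arbitrary supertranslation algebra, some hypothesis is needed to identify the slice with~$Y_Q$. Let $S=\langle Q,s,c\rangle$ and $V=\langle b,b'\rangle$, with nonzero brackets $[Q,c]=[s,s]=b$ and $[s,c]=b'$, and let $\fp_0$ be spanned by the grading. At $u=1$ the slice has ring of functions $\CC[a]/(a^3)$, while $Y_Q$ is a line. The cohomology of $\Gr A_Q$ has rank four over $C^\infty(V_\RR)[u,u^{-1}]$, and that of $\Gr A(\ft_Q)$ has rank two.
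\end{rmk}

\subsection{Component fields}
From now on we are in one of the cases of Proposition~\ref{prop:table}, and \emph{equivariant} refers to $\fgl(L)$. This algebra acts semisimply on $K_Q$ and $K(Y_Q)$, so all splittings below can be chosen to be equivariant and homogeneous.

We recall the perturbation lemma~\cite{Crainic}. Let $(\iota,\pr,h)$ be a contraction of one complex onto another, with $\iota\pr-1=\dd h+h\dd$. Suppose that $\dd+\epsilon$ is again a differential and that $h\epsilon$ is nilpotent. Then $\iota'=\sum_k(h\epsilon)^k\iota$ is a homotopy equivalence, once $\pr\epsilon\iota'$ is added to the differential of the smaller complex.

Fix a contraction of $K(Y_Q)$ onto~$\HH$. For $p\in E$, put $\alpha_p=\langle p,\alpha\rangle$ and
\begin{equation}\label{eq:delta}
\delta(p)=\sum_{k\geq1}\pr\alpha_p(h\alpha_p)^{k-1}\iota .
\end{equation}
The $k$-th term is an equivariant map
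\begin{equation}\label{eq:degrees}
\Sym^kE\otimes\HH^{j,i}\longrightarrow\HH^{j+1,\,i+2k-1}.
\end{equation}
Replacing $p$ by holomorphic derivatives turns $\delta(p)$ into a differential operator $\delta(\partial)$.

\begin{prop}\label{prop:components}
There is a local, equivariant, filtered quasi-isomorphism of complexes
\[
\big(\Dol\otimes\HH,\ u\dbar+\delta(\partial)\big)\longrightarrow A_Q .
\]
\end{prop}

\begin{proof}
Contract $(\Dol\otimes K(Y_Q),u\dbar+\dd_K)$ onto $(\Dol\otimes\HH,u\dbar)$ and perturb by $\alpha\cdot\partial$. This gives such a map into $A(\ft_Q)$. Next, Lemma~\ref{lem:C} provides a $\CC[u,u^{-1}]$-linear contraction of $K_Q$ onto its quotient, with $\pr=\pi$ and $\pi h=0$. Tensor it with $C^\infty(V_\RR)$ and perturb by $\dd_Q-\dd_K$. This perturbation descends along~$\pi$, so the result is a chain map $A(\ft_Q)\to A_Q$. In both steps $h\epsilon$ raises the degree in the anticommuting coordinates by two, and so is nilpotent.
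\end{proof}

We will determine $\delta$ without evaluating~\eqref{eq:delta}.

\begin{lem}\label{lem:clifford}
If the quadratic form $q_p(s)=\langle p,[s,s]_P\rangle$ on $U$ has rank~$2m$, then $2^m$ divides $\dim\HH-2\rk\delta(p)$.
\end{lem}

\begin{proof}
This number is the dimension of the cohomology of $(\HH,\delta(p))$. By the perturbation lemma, that is the cohomology of $(K(Y_Q),\dd_K+\alpha_p)$. For $s\in U$, let $\partial_s$ be the odd derivation $\theta_U\mapsto s$, and put $c_s=\partial_s+\langle p,[s,\theta_U]_P\rangle$. Then $c_s^2=q_p(s)$, and the anticommutator of $c_s$ with $\dd_K+\alpha_p$ is $\langle p,[s,\mu_U]_P-[\mu_U,s]_P\rangle=0$. The cohomology is therefore a module for the Clifford algebra of a nondegenerate subspace of dimension~$2m$. This is the algebra of $2^m\times2^m$ matrices.
\end{proof}

\section{Smooth points and Yang--Mills multiplets}

For minimal supersymmetry in dimensions $2n=4,6,10$ we have $U=0$, and so $A(\ft_Q)=\Dol$. Theorem~\ref{thm:main} already identifies the twist. A multiplicative map in the direction used in~\cite{SW} follows formally.

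\begin{thm}\label{thm:smooth}
In these three cases there is a local, equivariant, filtered quasi-isomorphism of cdgsa's $\Phi\colon\Dol\to A_Q$.
\end{thm}

\begin{proof}
Write $z=x_P$ and $\bar z=x_D$. The components of $\dd_Qz=-[\mu,\theta]_P$ are cocycles in~$K_Q$, and they lie in $\ker\pi$ because $\alpha=0$. By Lemma~\ref{lem:C}, $K_Q\cap\ker\pi$ is acyclic. Hence there is an invariant $P$-valued element $\phi$ of it, of cohomological degree zero and quadratic in~$\theta$, with $\dd_Q(z+\phi)=0$. Define a map of $\CC[u,u^{-1}]$-algebras by
\[
\Phi(f)=f(z+\phi,\bar z),\qquad \Phi(\eta)=u^{-1}\dd_Q\bar z.
\]
The first expression is a Taylor series, which terminates because $\phi$ is nilpotent. The map is filtered, it commutes with differentials by the chain rule, and $\pi\Phi=1$.
\end{proof}

\section{Six-dimensional $\cN=(2,0)$ supersymmetry}

\subsection{Koszul homology of $Y_Q$}
Here $U\cong E\otimes R^\circ$, and $[\mu_U,\mu_U]_P$ consists of the maximal minors of a generic $3\times2$ matrix. The Hilbert--Burch resolution~\cite[Theorem~20.15]{Eisenbud} of $\cO_{Y_Q}$ is $0\to\cR(-3)^2\to\cR(-2)^3\to\cR$. Its maps are the matrix and its minors. Thus
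\[
\HH^{0,0}=\CC,\qquad\HH^{1,1}=E,\qquad\HH^{1,2}=R^\circ,
\]
and all other summands vanish. The space $\HH^{1,1}$ corresponds to the defining quadrics, so it has a basis given by the components of~$\alpha$. We identify these with the~$\dd z^a$.

\subsection{The holomorphic twist}
All products in $E\oplus R^\circ\subset\HH$ vanish for degree reasons. Hence
\[
B=\big(\Dol\otimes\HH,\ u\dbar+\partial\big)=\Dol^{\leq1}(\CC^3)\ltimes\big(\Dol(\CC^3)\otimes\Pi R^\circ[-1]\big)
\]
is the square-zero extension considered in~\cite{SW}. Here $\Dol^{\leq1}$ is the algebra of forms modulo those of holomorphic degree greater than one.\footnote{Our generators $R^\circ$ have weight three. The weight four assigned in~\cite{SW} is that of $uR^\circ$.}

\begin{thm}\label{thm:6d}
There are local, equivariant, filtered quasi-isomorphisms of cdgsa's
\[
B\longleftarrow B'\longrightarrow A(\ft_Q)\longleftarrow A_Q .
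\]
There is also a local, equivariant, filtered quasi-isomorphism of complexes $B\to A_Q$.
\end{thm}

\begin{proof}
Grade $K=K(Y_Q)$ by the degree in $\mu_U$. Split $K^1=\dd_KK^0\oplus\HH^1\oplus M$, where $M$ is a complement to the cocycles and the representatives $\HH^1$ include the components of~$\alpha$. Then $K'=\CC\oplus\HH^1\oplus M\oplus K^{\geq2}$ is a differential subalgebra. Since $\HH^0=\CC$, its inclusion in $K$ is a quasi-isomorphism. Since $\HH^{\geq2}=0$, the subspace $M\oplus K^{\geq2}$ is an acyclic differential ideal of~$K'$, and the quotient is~$\HH$. The components of $\alpha$ lie in~$K'$, so $B'=\Dol\otimes K'$ is a differential subalgebra of $A(\ft_Q)$, and it maps onto~$B$. The third arrow is~$\pi$.

The last assertion is Proposition~\ref{prop:components}. By~\eqref{eq:degrees}, the only component of $\delta(p)$ is $1\mapsto\alpha_p$.
\end{proof}

\begin{rmk}\label{rmk:strict}
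In~\cite{SW} the map $B\to A_Q$ is asserted to be strictly multiplicative. But no $\mathfrak{sl}(3)$-equivariant map of cdgsa's $\Phi\colon B\to A_Q$ can have $\Phi(z)=z+\phi$ with $\phi\in K_Q$, which is the form proposed there. To see this, apply $\pi$ and set $\eta=0$, so that $\Phi(\dd z)$ becomes $\alpha+\dd_K\phi$. Write $\mu_U=(\mu^1,\mu^2)$ and $\theta_U=(\theta^1,\theta^2)$ as pairs of three-vectors. The center of $\mathrm{SL}(3)$ forces every term of $\phi$ to have degree $2$ modulo $3$ in $(\mu,\theta)$. Since $\phi$ is even, its quadratic part is $M_{ab}\,\theta^a\times\theta^b$ with $M$ symmetric, up to closed terms. The lowest-order part of $\alpha+\dd_K\phi$ is then $M'_{ab}\,\mu^a\times\theta^b$, and $M'\neq0$ because $\alpha$ contributes an antisymmetric part. At a suitable point $\mu^a=s^ae_3$ of $Y_Q$ this equals $(-\psi_2,\psi_1,0)$, with $\psi_1,\psi_2$ independent anticommuting variables. So $\Phi(\dd z^1)\Phi(\dd z^2)\neq0$, although $\dd z^1\dd z^2=0$ in~$B$.
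\end{rmk}

\section{Eleven-dimensional supersymmetry}

\subsection{Koszul homology of $Y_Q$}
Now $U\cong\wedge^2E$ and $P\cong\wedge^4E$. The bracket is nonzero and equivariant, hence a multiple of the wedge product. So $Y_Q$ is cut out by the five Pfaffians of a generic alternating $5\times5$ matrix. The Buchsbaum--Eisenbud resolution~\cite{BE} is $0\to\cR(-5)\to\cR(-3)^5\to\cR(-2)^5\to\cR$. Its middle map is the matrix, and its outer maps are the Pfaffians. As representations of $\mathfrak{sl}(5)$, the nonzero summands of $\HH$ are therefore
\[
\HH^{0,0}=\wedge^0E,\qquad\HH^{1,1}=\wedge^1E,\qquad\HH^{1,2}=\wedge^4E,\qquad\HH^{2,3}=\wedge^5E.
\]

\subsection{The minimal twist}
By Pieri's rule, an $\mathfrak{sl}(5)$-equivariant map $E\otimes\wedge^aE\to\wedge^{a+1}E$ is a multiple of the wedge product. For $p\neq0$, the map $p\wedge-$ on $\wedge^aE$ has rank $\binom4a$. The corresponding differential operator is the holomorphic de Rham operator~$\partial$.

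\begin{thm}\label{thm:11d}
After rescaling the summands of~$\HH$, the operator $\delta(\partial)$ consists of the two arrows
\[
\wedge^0E\xrightarrow{\ \partial\ }\wedge^1E,\qquad\wedge^4E\xrightarrow{\ \partial\ }\wedge^5E.
\]
\end{thm}

\begin{proof}
By~\eqref{eq:degrees}, these are the only possible arrows, and both are of first order. So for $p\neq0$ we have $\rk\delta(p)\leq2$, with equality exactly when both are nonzero. The form $q_p(\omega)=p\wedge\omega\wedge\omega$ is the Pfaffian on $\wedge^2(E/\CC p)$, which has rank six. By Lemma~\ref{lem:clifford}, $8$ divides $12-2\rk\delta(p)$. Hence $\rk\delta(p)=2$.
\end{proof}

\section{Ten-dimensional $\cN=(2,0)$ supersymmetry}

\subsection{Koszul homology of $Y_Q$}
In this case $U\cong\CC\oplus U_0$, with $U_0=E\oplus\wedge^2E^\vee$. By~\eqref{eq:rule}, the only bracket in $\ft_Q$ is the contraction $E\otimes\wedge^2E^\vee\to E^\vee=P$. Thus
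\[
Y_Q=\CC\times\{(v,\omega)\in U_0:\iota_v\omega=0\}.
\]
The first factor, which is not listed in~\cite{SW}, does not affect Koszul homology, and we drop it. The second is defined by a Huneke--Ulrich ideal, whose resolution is known~\cite{Kustin}. We include a derivation that records the representations.

\begin{prop}\label{prop:IIB}
As a representation of $\mathfrak{sl}(5)$, $\HH$ is the sum of the nine spaces
\[
\begin{array}{lll}
\wedge^sE & \text{in degree }(j,i)=(t,\ 2t-s), & 0\leq s\leq t\leq2,\\[2pt]
\wedge^{5-t}E & \text{in degree }(j,i)=(4-s,\ 6+t-2s), & 0\leq t<s\leq2.
\end{array}
\]
In particular, $\dim\HH=30$.
\end{prop}

\begin{proof}
We use two standard theorems. The first is the Kempf--Lascoux--Weyman construction~\cite[Theorems~5.1.2 and~5.4.1]{Weyman}. Let $\cS$ be a subbundle of the trivial bundle $U_0$ on a projective variety~$X$, let $\cE=(U_0/\cS)^\vee$, and let $\cR$ be the ring of polynomials on~$U_0$. Then there is a minimal complex of free $\cR$-modules
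\[
F_i=\bigoplus\nolimits_jH^j(X,\wedge^{i+j}\cE)\otimes\cR(-i-j),
\]
equivariant when the data are, with $H_i(F_\bu)=H^{-i}(X,\Sym\cS^\vee)$.

The second is Bott's theorem~\cite[Corollary~4.1.9]{Weyman} on the space $X$ of lines in~$E$, with tautological sequence $0\to\ell\to E\to\cF\to0$. Put $\varrho=(4,3,2,1,0)$. The bundle $\mathbb S_\nu\cF\otimes\ell^b$ is acyclic if $(\nu,b)+\varrho$ has a repeated entry. Otherwise its only cohomology is $\mathbb S_\kappa E$, where $\kappa+\varrho$ is the decreasing rearrangement of $(\nu,b)+\varrho$, and the cohomological degree is the number of inversions.

Take $\cS=\ell\oplus\wedge^2\cF^\vee$, so that $\cE=\cF^\vee\oplus(\cF\otimes\ell)$. By Pieri's rule applied to $\wedge^a\cF^\vee\otimes\wedge^b\cF$, the algebra $\wedge^\bu\cE$ is the sum of the bundles
\[
\mathbb S_{(1^s,\,0^{4-s-t},\,(-1)^t)}\cF\otimes\ell^b\subset\wedge^{t+2b-s}\cE,\qquad t\geq0,\quad0\leq s\leq b\leq4-t,
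\]
each occurring once. After adding $\varrho$, the first four entries are the elements of $\{0,\dots,5\}$ other than $t$ and $5-s$, and the last entry is~$b$. There is cohomology only if $b=t$ or $b=5-s$. The first case gives $\wedge^sE$ in degree $j=t$, and the second gives $\wedge^{5-t}E$ in degree $j=4-s$. With $i=t+2b-s-j$, this is the stated list.

In particular $F_i=0$ for $i<0$, $F_0=\cR$, and $F_1=\cR(-2)^5$. So $F_\bu$ is the minimal resolution of $H^0(X,\Sym\cS^\vee)=\cR/J$, where the ideal $J$ of functions vanishing on $\cS$ is generated by five quadrics. The five components of $\iota_v\omega$ are linearly independent and vanish on~$\cS$. They therefore generate~$J$.
\end{proof}

\subsection{The minimal twist}

\begin{thm}\label{thm:IIB}
After rescaling the summands of~$\HH$, the operator $\delta(\partial)$ consists of the four arrows in the following diagram. Subscripts give the degree $(j,i)$.
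\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccc}
&&&&\wedge^5E_{(2,2)}\\
&&&&\wedge^4E_{(2,3)}&\xrightarrow{\ \partial\ }&\wedge^5E_{(3,4)}\\
\wedge^0E_{(0,0)}&\xrightarrow{\ \partial\ }&\wedge^1E_{(1,1)}&\xrightarrow{\ \partial\ }&\wedge^2E_{(2,2)}\\
&&\wedge^0E_{(1,2)}&\xrightarrow{\ \partial\ }&\wedge^1E_{(2,3)}\\
&&&&\wedge^0E_{(2,4)}
\end{array}
\]
\end{thm}

\begin{proof}
Considering the center of $\mathrm{SL}(5)$, an equivariant map $\Sym^kE\otimes\wedge^aE\to\wedge^bE$ vanishes unless $b\equiv a+k\pmod5$. Together with~\eqref{eq:degrees}, this excludes every arrow except the four shown, all of which have $k=1$. These have distinct sources and distinct targets. So for $p\neq0$ we have $\rk\delta(p)\leq1+1+4+1=7$, with equality exactly when all four are nonzero. The form $q_p(v,\omega)=\omega(v,p)$ is the pairing of $E/\CC p$ with its dual, which has rank eight. By Lemma~\ref{lem:clifford}, $16$ divides $30-2\rk\delta(p)$. Hence $\rk\delta(p)=7$.
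\end{proof}

\section{Applications: twists of field theories and of supergravity}

As in~\cite{SW}, we take the pure spinor description of the untwisted multiplets as given; see~\cite{Ced,NV,EHSW}. Using $u\eta$ as a generator in place of $\eta$ identifies $\Dol$ with $\Omega^{0,\bu}[u,u^{-1}]$, where $\Omega^{0,\bu}$ has its usual grading and differential. Below we omit the factor $\CC[u,u^{-1}]$ and leave $\dbar$ implicit. The holomorphic volume form identifies $\Omega^{5-i,\bu}$ with the polyvector fields $\PV^{i,\bu}$ on~$\CC^5$, and $\partial$ with the divergence~$\partial_\Omega$.

\subsection{Gauge and tensor multiplets}
Tensoring Theorem~\ref{thm:smooth} with a Lie algebra $\mathfrak g$ shows that the holomorphic twist of the Yang--Mills multiplet $\mathfrak g\otimes A$ in dimension $2n=4,6,10$ is the dg Lie algebra $\mathfrak g\otimes\Omega^{0,\bu}(\CC^n)$. By Theorem~\ref{thm:6d}, the twist of the abelian tensor multiplet $A[2]$ is
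\[
\Omega^{\leq1,\bu}(\CC^3)[2]\oplus\big(\Omega^{0,\bu}(\CC^3)\otimes\Pi R^\circ[1]\big).
\]

\subsection{Eleven-dimensional supergravity}
The free multiplet is $A[3]$. By Proposition~\ref{prop:components} and Theorem~\ref{thm:11d}, its minimal twist is the completed tensor product of the de Rham complex of $\RR$ with
\[
\begin{array}{ccccc}
\underline{-3}&&\underline{-2}&&\underline{-1}\\[3pt]
&&\Pi\PV^{1,\bu}&\xrightarrow{\ \partial_\Omega\ }&\Pi\PV^{0,\bu}\\
\Omega^{0,\bu}&\xrightarrow{\ \partial\ }&\Omega^{1,\bu}.
\end{array}
\]

\subsection{Type IIB supergravity}
The free multiplet is $A[4]$. By Proposition~\ref{prop:components} and Theorem~\ref{thm:IIB}, its minimal twist is
\[
\begin{array}{ccccccc}
\underline{-4}&&\underline{-3}&&\underline{-2}&&\underline{-1}\\[3pt]
&&&&\PV^{0,\bu}\\
&&&&\Pi\PV^{1,\bu}&\xrightarrow{\ \partial_\Omega\ }&\Pi\PV^{0,\bu}\\
\Omega^{0,\bu}&\xrightarrow{\ \partial\ }&\Omega^{1,\bu}&\xrightarrow{\ \partial\ }&\Omega^{2,\bu}\\
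&&\Pi\Omega^{0,\bu}&\xrightarrow{\ \partial\ }&\Pi\Omega^{1,\bu}\\
&&&&\Omega^{0,\bu}.
\end{array}
\]
This is the presymplectic version of minimal BCOV theory described in~\cite{SW}. Its pairing is $\int\gamma\wedge\partial\gamma'$ on $\Omega^{2,\bu}$, together with the Calabi--Yau pairing between $\PV^{i,\bu}$ and $\Omega^{i,\bu}$ in the other four rows.

The fields of minimal BCOV theory itself~\cite{CL} form five rows $\PV^{m,\bu}\to\cdots\to\PV^{0,\bu}$, for $0\leq m\leq4$. Our first two rows are those with $m=0,1$. For $i=2,1,0$, the operator $\partial$ maps our row $\Omega^{\leq i,\bu}$ to the row with $m=4-i$. The cone of this map is a shift of the de Rham complex of~$\CC^5$, so each of these three rows agrees with its BCOV counterpart up to one copy of the constants. This is the free limit of the conjecture of Costello and Li, in the form stated in~\cite{SW}.

\end{document}
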